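# Limit Laws for the Extremes of Stochastically Parametrized Lorenz'96 Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Risk estimates from weather and climate models depend on how parametrizations behave far from typical states. Hu, Bódai and Lucarini (2019) found numerically that two stochastic parametrizations of the two-level Lorenz'96 model reproduce its bulk statistics better than its extremes. They left the asymptotic extreme value laws of the parametrized models undetermined. We prove that the Wilks model has no such law, because its solutions blow up in finite time almost surely. We then study the Wouters–Lucarini model with first-order autoregressive noise and finite memory, under an explicit condition that holds for weak coupling or large time-scale separation. For a site variable, the momentum and the energy, threshold excesses are asymptotically exponential and block maxima follow the Gumbel law. The shape parameter is therefore exactly zero. To leading order, the scale and location parameters are fixed by the variance of a linear equation that contains neither the advection nor the forcing. The extremes of the full model are bounded, so the discrepancy persists however long the models are run.

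## 1 Introduction

A stochastic parametrization replaces the unresolved degrees of freedom of a model by a mean tendency, a noise and, in some schemes, a memory term. These ingredients are calibrated on typical states, yet the resulting model is often used to estimate the probability of rare ones. Franzke (2012) found that a reduced stochastic model can have extremes similar to those of its parent model. Hu, Bódai and Lucarini (2019), hereafter HBL, reached a different conclusion for the two-level Lorenz'96 model. They tested the regression scheme of Wilks (2005) and the scheme of Wouters and Lucarini (2012, 2013), hereafter W–L, as adapted by Vissio and Lucarini (2018). Both typically gave extremes that were too large and too frequent. HBL expected the stochastic models to have a different asymptotic shape parameter from the full model, but had no theoretical value for it.

Extreme value theory supplies such a value in some other settings. For deterministic chaos, Holland *et al.* (2012) and Lucarini *et al.* (2014) proposed a negative shape parameter determined by the dimensions of the attractor. Faranda *et al.* (2013) treated noisy maps with observables based on distances. Limit laws for maxima are known for one-dimensional diffusions (Berman, 1964; Davis, 1982) and for certain reversible diffusions in higher dimensions (Kunz, 2002). For Lorenz'96 with white noise, Bedrossian and Liss (2021) proved Gaussian upper bounds on the stationary density, which do not identify a limit law. It is also known that Gaussian approximations can miss the large deviations of fast–slow systems (Bouchet *et al.*, 2016), and that unconstrained regression models can blow up (Majda and Harlim, 2013; Kondrashov *et al.*, 2015).

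We prove limit laws for the W–L model, which is irreversible, has degenerate noise and memory, and has no explicit stationary density. There are two difficulties. At amplitude $u$ the advection is of order $u^2$, so it is not a perturbation of the damping. Moreover, logarithmic tail estimates do not give a limit law: one must compare the probabilities of levels that differ by only $O(1/u)$. We meet the first difficulty with a weighted energy identity. We meet the second by transporting the conditioned process with a time change that respects the advection, and computing the resulting change in relative entropy up to $o(1)$.

Section 2 introduces the models and Sec. 3 states the results. Section 4 compares the tails, and Sec. 5 derives the limit laws. Sections 6 and 7 concern return periods and the coupling strength. Section 8 concludes.

## 2 The Two-Level Lorenz'96 Model

Let $K\ge4$ and $B(x)_k=x_{k-1}(x_{k+1}-x_{k-2})$, with cyclic indices. We write $B(x,y)$ for the associated symmetric bilinear map. The advection conserves energy: $x\cdot B(x)=0$. The version of the model of Lorenz (1996) used by HBL is

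$$
\begin{aligned}
X_k'&=B(X)_k-X_k+F_x-\frac{hc}{b}\sum_{j=1}^JY_{j,k},\\
Y_{j,k}'&=-cb\,Y_{j+1,k}(Y_{j+2,k}-Y_{j-1,k})-cY_{j,k}+\frac cbF_y+\frac{hc}{b}X_k,
\end{aligned}\tag{1}
$$

with $j$ cyclic within each sector and $c\ge1$. Their standard values are $K=J=b=c=F_x=10$, $F_y=6$ and $h=1$.

### 2.1 Wilks parametrization

The coupling term is replaced by a quartic and a noise:

$$
X_k'=B(X)_k-X_k+F_x+\sum_{i=0}^4a_iX_k^i+e_k(t).\tag{2}
$$

The $e_k$ are independent stationary Gaussian AR(1) sequences, held constant over steps of length $dt$, with autoregressive parameter $|\phi|<1$ and standard deviation $\sigma_e$. All three fits reported by HBL have $a_4>0$.

### 2.2 Wouters–Lucarini parametrization

The coupling term is replaced by its mean $D$, a noise $S$ and a memory term. Put

$$
\mathcal Lx=x'+x+\kappa*x,\qquad(\kappa*x)(t)=\int_0^\infty\kappa(s)x(t-s)\,ds .
$$

We take the noise to be first-order autoregressive in continuous time, so that

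$$
\mathcal LX=B(X)+f+S,\qquad dS=-aS\,dt+\sigma\,dW.\tag{3}
$$

Here $f=(F_x+D)(1,\dots,1)$, $a,\sigma>0$, and $W$ is a Brownian motion in $\mathbb R^K$. Each $S_k$ has covariance $R(t)=\sigma^2e^{-a|t|}/(2a)$.

With $\epsilon=hc/b$, the scheme has $\kappa(s)=\epsilon^2H(cs)$ and $a=c\alpha$. Here $H$ is the response function of the summed fast variables, and $\alpha$ is their decorrelation rate in fast time. We assume throughout that $\kappa$ is smooth on $[0,\infty)$, vanishes beyond a finite lag $L$, and satisfies $\int|\kappa|<1$. It may change sign.

### 2.3 Local and global observables

HBL consider $A_x=X_k$, $A_p=\sum_kX_k$ and $A_E=|X|^2$. We treat them together by letting

$$
A(x)=|x|\qquad\text{or}\qquad A(x)=\ell\cdot x,\quad\text{where }|\ell|=1,\ B(\ell)=0 .
$$

Both the coordinate vectors and $K^{-1/2}(1,\dots,1)$ are zeros of $B$. Thus $A_x$, $A_p/\sqrt K$ and $\sqrt{A_E}$ are all covered. When $A=|x|$, the symbol $\ell$ denotes any unit zero of $B$.

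## 3 Extreme Value Analysis

### 3.1 Two approaches

The peak over threshold approach seeks a generalized Pareto (GP) limit for the rescaled excess of $A$ over a high level $u$. The block maxima approach seeks a generalized extreme value (GEV) limit for

$$
M_n=\max_{1\le j\le n}A(X(j\Delta)),
$$

where $\Delta>0$ is a fixed sampling interval. Shape parameter $\xi=0$ corresponds to the exponential and Gumbel laws. A GP limit with $\xi<0$ requires a finite upper endpoint, and one with $\xi>0$ requires a regularly varying tail (de Haan and Ferreira, 2006, Theorem 1.2.1).

### 3.2 The theoretical values of the parameters

**Theorem 1 (Wilks model).** *Let $a_4\ne0$ and $\sigma_e>0$. There are $C,c_0>0$ such that, for every initial value $X(0)$, the probability that the solution of (2) exists up to time $t$ is at most $Ce^{-c_0t}$. In particular, (2) has no stationary distribution.*

For the W–L model, let $G$ solve $\mathcal LG=0$ for $t>0$, with $G(0)=1$ and $G=0$ for $t<0$. Let $Z=G*S_1$ be the stationary solution of the scalar linear equation $\mathcal LZ=S_1$. Write $\rho(t)=\mathbb E\,Z(t)Z(0)$ and

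$$
v=\rho(0)=\frac{\sigma^2}{2\pi}\int_{\mathbb R}\frac{d\omega}{(a^2+\omega^2)\,\big|1+i\omega+\int_0^\infty\kappa(s)e^{-i\omega s}ds\big|^2}.\tag{4}
$$

The following condition involves only this linear equation. Section 7 verifies it for weak coupling and for large time-scale separation.

> **(P)** $G>0$ on $[0,\infty)$, $\ \sup_{t\ge0}G/\rho<\infty$, and $\kappa(s)\rho(t)<R(s)G(t)$ whenever $0\le s\le t$.

**Theorem 2 (W–L model).** *Equation (3) has a unique stationary law, and the stationary solution is exponentially $\beta$-mixing. Put $I(u)=-\log\mathbb P(A(X(0))>u)$.*

*(a) For some $c_0>0$, as $u\to\infty$,*
$$c_0u^2\le I(u)\le(1+o(1))\frac{u^2}{2v}.$$
*Hence $\xi=0$ is the only possible shape parameter of a GP limit.*

*(b) Under (P), $I(u)\sim u^2/(2v)$ and, locally uniformly in $x\in\mathbb R$,*
$$\frac{\mathbb P(A>u+xv/u)}{\mathbb P(A>u)}\longrightarrow e^{-x}.\tag{5}$$

*(c) Under (P), let $\mu_n$ be the $(1-1/n)$-quantile of $A$. Then $\mu_n\sim\sqrt{2v\log n}$ and*
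$$\mathbb P\big(M_n\le\mu_n+xv/\mu_n\big)\longrightarrow\exp(-e^{-x}).$$

For the observables of HBL, this gives the following leading-order values.

| | $A_x$ | $A_p$ | $A_E$ |
|---|---|---|---|
| GP and GEV shape | $0$ | $0$ | $0$ |
| $-\log$ probability of exceeding $y$ | $y^2/(2v)$ | $y^2/(2Kv)$ | $y/(2v)$ |
| GP scale at threshold $y$ | $v/y$ | $Kv/y$ | $2v$ |
| GEV location | $\sqrt{2v\log n}$ | $\sqrt{2Kv\log n}$ | $2v\log n$ |
| GEV scale | $\sqrt{v/(2\log n)}$ | $\sqrt{Kv/(2\log n)}$ | $2v$ |

The proof of Theorem 2 uses only that $B$ is homogeneous quadratic, conserves energy and has a nontrivial zero. It applies to any such $B$ and any constant vector $f$.

## 4 Comparison of the Tails

The letter $C$ denotes constants that do not depend on $u$.

### 4.1 The full and Wilks models

In (1), the advection and coupling terms cancel in the usual energy estimate:

$$
\frac d{dt}\big(|X|^2+|Y|^2\big)\le-|X|^2-c|Y|^2+KF_x^2+\frac{cJKF_y^2}{b^2}.
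$$

Every stationary state therefore satisfies $A_E\le KF_x^2+cJKF_y^2/b^2$. For the standard values this bound is $1360$, whatever $h$ is.

*Proof of Theorem 1.* Let $m=\operatorname{sgn}(a_4)\sum_kX_k$ and $\bar e=\operatorname{sgn}(a_4)\sum_ke_k$. The quartic dominates all the other terms depending on $X$, and $m^4\le K^3\sum_kX_k^4$. Hence

$$
m'\ge c_1m^4-c_2+\bar e,\qquad c_1=\frac{|a_4|}{2K^3},
$$

for a constant $c_2$. Choose $y>0$ so large that $\int_{\mathbb R}(c_1m^4+y)^{-1}dm<dt$. No solution survives a step on which $\bar e\ge c_2+y$.

The sequence $\bar e$ is a nondegenerate Gaussian AR(1) chain and is geometrically ergodic. Its entrance time into a half-line therefore has an exponential tail (Meyn and Tweedie, 1993, Ch. 15). ∎

### 4.2 Stationarity and relative entropy

The Markov state of (3) is $\Xi_t=(X|_{[t-L,t]},S(t))$, with norm $\|\Xi_t\|=\sup_{[t-L,t]}|X|+|S(t)|$.

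**Lemma 1.** *Choose $0<\nu<\min(1,a)$ with $\nu+\int|\kappa(s)|e^{\nu s}ds\le1$. If $x\cdot(\mathcal Lx-g)=0$ for $t>t_0$, then*

$$
|x(t)|\le Ce^{-\nu(t-t_0)}\sup_{[t_0-L,t_0]}|x|+\int_{t_0}^te^{-\nu(t-y)}|g(y)|\,dy .
$$

*Proof.* Almost everywhere, $|x|'\le-|x|+|\kappa|*|x|+|g|$. Consequently

$$
N(t)=|x(t)|+\int_0^L|\kappa(s)|\int_{t-s}^te^{\nu(y-t+s)}|x(y)|\,dy\,ds
$$

satisfies $N'\le-\nu N+|g|$. ∎

Thus $G$ decays exponentially, solutions of (3) are global, and

$$
\mathbb E\|\Xi_t\|\le Ce^{-\nu t}\|\Xi_0\|+C.\tag{6}
$$

**Entropy bounds.** We use the control representation of relative entropy, which goes back to Föllmer (1985) and Boué and Dupuis (1998). Call an adapted pair *steered with control $\tilde\beta$* if

$$
\mathcal L\tilde X=B(\tilde X)+f+\tilde S,\qquad d\tilde S+a\tilde S\,dt=\sigma(d\tilde W+\tilde\beta\,dt),
$$

where $\tilde W$ is a Brownian motion in the given filtration. The law of $\tilde W+\int\tilde\beta$ has entropy at most $\frac12\mathbb E\int|\tilde\beta|^2$ relative to Wiener measure (Lehec, 2013, Proposition 1). Apply this conditionally on the initial state, and use that measurable maps decrease entropy. If (3) carries a law $\pi_0$ at time $t_0$ to $\pi_1$ at time $t_1$, we obtain

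$$
\operatorname{Ent}(\tilde\Xi_{t_1}\mid\pi_1)\le\operatorname{Ent}(\tilde\Xi_{t_0}\mid\pi_0)+\tfrac12\mathbb E\int_{t_0}^{t_1}|\tilde\beta|^2dt.\tag{7}
$$

If a set $E$ has probability at least $1-\delta$ under a law $\tilde\pi$, the partition $\{E,E^c\}$ also gives

$$
(1-\delta)\log\frac1{\pi(E)}\le\operatorname{Ent}(\tilde\pi\mid\pi)+o(1)\qquad(\delta\to0).\tag{8}
$$

**Mixing.** Take two initial states in a bounded set, and let $(X,S)$ start from the first. Let $d$ be the difference of their histories on $[-L,0]$. Extend $d$ by a cubic on $[0,1]$ with $d(1)=d'(1)=0$, and by zero afterwards. Put

$$
\tilde X=X+d,\qquad\tilde S=S+\mathcal Ld-2B(X,d)-B(d),
$$

choosing $d'(0+)$ so that $\tilde S(0)$ is the second initial noise value.

This pair is steered with control $\sigma^{-1}(\partial_t+a)(\tilde S-S)$, whose expected squared $L^2$ norm is uniformly bounded. Its state equals $\Xi_t$ for $t\ge1+L$. By (7), the two transition laws at such a time have bounded relative entropy. Since total variation is at most $1-\frac12e^{-\operatorname{Ent}}$ (Tsybakov, 2009, Lemma 2.6), their distance is bounded away from one.

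Together with (6), this is the hypothesis of Harris' theorem in the form of Hairer *et al.* (2011, Sec. 1.1.2). It yields a unique invariant law $\pi$, and convergence to it in total variation at rate $C(1+\|\Xi_0\|)e^{-c_0t}$.

From now on $(X,S)$ is stationary on the whole time axis, with natural filtration $\mathcal F_t$. Letting $t_0\to-\infty$ in Lemma 1 gives

$$
|X(t)|\le\int_{-\infty}^te^{-\nu(t-y)}\big(|f|+|S(y)|\big)\,dy .
$$

By Jensen's inequality, $\mathbb E\exp(c_0\|\Xi_t\|^2)<\infty$ for some $c_0>0$. This proves $I(u)\ge c_0u^2$ for large $u$, after decreasing $c_0$. Integrating the Harris bound against $\pi$ proves exponential $\beta$-mixing.

**Conditioning.** Let $E\in\mathcal F_0$ and $Q=\mathbb P(\cdot\mid E)$. Föllmer's theorem (see Lehec, 2013), applied conditionally on $\mathcal F_{t_0}$, gives an adapted $\beta$ such that $W^Q=W-\int\beta$ is a $Q$-Brownian motion on $[t_0,0]$ and

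$$
-\log\mathbb P(E)=\operatorname{Ent}_t+\tfrac12\mathbb E_Q\int_t^0|\beta|^2,\qquad t_0\le t\le0.\tag{9}
$$

Here $\operatorname{Ent}_t$ is the entropy of $Q$ relative to $\mathbb P$ on $\mathcal F_t$. If $-\log\mathbb P(E)\le Cu^2$, the Gaussian moment above gives, for every finite $q$ and uniformly in $t$,

$$
\|\Xi_t\|=O(u),\qquad X'(t)=O(u^2)\qquad\text{in }L^q(Q).\tag{10}
$$

### 4.3 Reaching a high level

Below, $\langle\cdot,\cdot\rangle$ and norms of functions of time refer to $L^2(-\infty,0]$. Define

$$
(\Lambda\gamma)(t)=\sigma\int_{-\infty}^te^{-a(t-y)}\gamma(y)\,dy,\qquad p(t)=G(-t),\qquad\beta_*=\Lambda^*p,\qquad s_*=\Lambda\beta_* .
$$

The operator $\Lambda\Lambda^*$ has kernel $R(t-t')$, and $Z(0)=\int\beta_*\,dW_1$. Consequently, on $(-\infty,0]$,

$$
\|\beta_*\|^2=v,\qquad\mathcal L\rho=s_*,\qquad p'(t)=p(t)+\int_t^0\kappa(y-t)p(y)\,dy.\tag{11}
$$

The functions $\rho,\rho',\rho'',s_*,\beta_*,\beta_*'$ decay exponentially at $-\infty$.

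We need a process that adjusts the noise intensity while barely moving $X$. Given a deterministic function $m$ vanishing before some time, let

$$
V(t)=\sigma\int_{-\infty}^t(t-y)e^{-u(t-y)}m(y)\,d\tilde W(y),
$$

so that $dV'=-(2uV'+u^2V)\,dt+\sigma m\,d\tilde W$. If $|m|\le\bar m$ with $\bar m$ nondecreasing, then in every $L^q$

$$
V(t)=O\big(\bar m(t)u^{-3/2}\big),\qquad V'(t)=O\big(\bar m(t)u^{-1/2}\big).\tag{12}
$$

*Proof of the upper bound in Theorem 2(a).* Let $\rho_M$ be $(1+1/M)\rho/v$ multiplied by a smooth step from $0$ at $-M$ to $1$ at $-M+1$. Put $\beta_M=\sigma^{-1}(\partial_t+a)\mathcal L\rho_M$. By (11), $\|\beta_M\|^2\to1/v$ as $M\to\infty$.

Fix $M$, and let $\psi$ be a smooth step from $0$ at $-M-1$ to $1$ at $-M$. With $m=\psi$ and $\tilde W=W$, set

$$
\tilde X=(1-\psi)X+u\rho_M\ell+V,\qquad\tilde S=\mathcal L\tilde X-B(\tilde X)-f .
$$

The martingale part of $d\tilde S$ is $\sigma\,dW$. Because $B(\ell)=0$ and $(1-\psi)\rho_M=0$,

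$$
B(\tilde X)=B\big((1-\psi)X+V\big)+2u\rho_MB(\ell,V).
$$

By (12), the pair is therefore steered on $[-M-1,0]$ with control $u\beta_M\ell+O(u^{1/2})$ in mean square.

Its initial law is $\pi$, and $\tilde X(0)=(1+1/M)u\ell+V(0)$. Thus $A(\tilde X(0))>u$ with probability tending to one. Equations (7) and (8) give $I(u)\le(\frac12\|\beta_M\|^2+o(1))u^2$. Let $M\to\infty$. ∎

### 4.4 The history of an extreme event

Assume (P) for the rest of this section and in Sec. 5. Put $w=p/\rho$, which is bounded, and

$$
\Theta(t,t')=p(t)\big[R(t-t')p(t')-\kappa(t-t')\rho(t')\big],\qquad t'\le t\le0 .
$$

This kernel is continuous and strictly positive. The next identity shows that the advection cannot lower the cost of a high level. It is a ground-state representation, of the kind used for nonlocal forms by Frank and Seiringer (2008), applied to the energy balance.

**Lemma 2.** *Let $x$ be Lipschitz and $\gamma,e\in L^2$, all vanishing for sufficiently negative times. Suppose that $x\cdot(\mathcal Lx-\Lambda\gamma-e)=0$ almost everywhere. With $\zeta=x/\rho$,*

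$$
\|\gamma\|^2+2\langle wx,e\rangle=\frac{|x(0)|^2}{v}+\iint_{t'<t\le0}\Theta(t,t')\,|\zeta(t)-\zeta(t')|^2\,dt'\,dt+\|\gamma-\Lambda^*(p\zeta)\|^2.\tag{13}
$$

*Proof.* Multiply the hypothesis by $2w$ and integrate. Use $w(0)=1/v$, $wx=p\zeta$ and

$$
2\langle wx,\Lambda\gamma\rangle=\|\gamma\|^2+\|\Lambda^*(p\zeta)\|^2-\|\gamma-\Lambda^*(p\zeta)\|^2 .
$$

This gives (13) with the double integral replaced by

$$
\int(2w-w')|x|^2+2\langle wx,\kappa*x\rangle-\|\Lambda^*(p\zeta)\|^2
=\int(2p\rho+p\rho'-p'\rho)|\zeta|^2-2\iint_{t'<t}\Theta(t,t')\,\zeta(t)\cdot\zeta(t').
$$

By (11),

$$
\int_{-\infty}^t\Theta(t,t')\,dt'+\int_t^0\Theta(y,t)\,dy=p\,(s_*-\kappa*\rho)-\rho\,(p'-p)=2p\rho+p\rho'-p'\rho .
$$

Substituting this expression completes the square. ∎

**Lemma 3.** *Let $u\to\infty$ along any sequence. Let $E=E_u\in\mathcal F_0$ satisfy $E\subset\{|X(0)|>u\}$ and $-\log\mathbb P(E)\le(1+o(1))u^2/(2v)$. Take $Q$ and $\beta$ as in (9), with $t_0=-2u$. Then $-\log\mathbb P(E)\sim u^2/(2v)$ and*

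$$
\mathbb E_Q\int_{-2u}^0\big(|\beta|^2+|S|^2+|X|^2\big)\le Cu^2.\tag{14}
$$

*Moreover, there is a random vector $z$ with $\mathbb E_Q|z|^2\sim u^2/v^2$ such that, for every fixed $M$,*

$$
\mathbb E_Q\int_{-M}^0\big(|\beta-z\beta_*|^2+|S-zs_*|^2+|X-z\rho|^2\big)=o(u^2).\tag{15}
$$

*Proof.* Write $S=S^0+s$, where

$$
S^0(t)=\sigma\int_{t_0}^te^{-a(t-y)}\,dW^Q(y),\qquad s'+as=\sigma\beta .
$$

Then $\mathbb E_Q|S^0(t)|^2\le C$. By (9) and (10), $\mathbb E_Q\int_{t_0}^0|s|^2\le Cu^2$. Lemma 1 and Young's inequality now give (14).

Let $\chi(t)=(1+t/u)_+$ and set

$$
x=\chi X,\qquad\gamma=\chi\beta+\frac{\chi's}{\sigma},\qquad e=\chi(f+S^0)+\chi'X+\kappa*(\chi X)-\chi\,(\kappa*X).
$$

Then $\Lambda\gamma=\chi s$ and $\mathcal Lx=\chi B(X)+\Lambda\gamma+e$, so Lemma 2 applies. Since $|\chi'|\le1/u$, we have

$$
\mathbb E_Q\|e\|^2=O(u),\qquad\mathbb E_Q\|\gamma\|^2\le-2\log\mathbb P(E)+O(u).
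$$

The expected left side of (13) is thus at most $-2\log\mathbb P(E)+O(u^{3/2})$. The first term on the right exceeds $u^2/v$, and the other two are nonnegative. This proves the asymptotics of $\mathbb P(E)$. It also shows that $\mathbb E_Q|X(0)|^2\sim u^2$ and that the last two terms of (13) have expectation $o(u^2)$.

Put $z=\int_{-1}^0\zeta\,dt$, so that $\mathbb E_Q|z|^2=O(u^2)$. Since $\Theta$ is bounded below on compact sets, $\mathbb E_Q\int_{-M}^0|\zeta-z|^2=o(u^2)$. This gives (15) for $X$. The values of $\Lambda^*(p\zeta)$ on $[-M,0]$ depend only on $\zeta$ on that interval, so the last term of (13) gives (15) for $\beta$.

For $S$, solve $s'+as=\sigma\beta$ from a time $-M'<-M$. The initial value contributes $O(ue^{-a(M'-M)})$ in mean square. Let $u\to\infty$ and then $M'\to\infty$.

Finally, the energy balance reads

$$
|X(0)|^2=e^{-2M}|X(-M)|^2+2\int_{-M}^0e^{2t}\,X\cdot(f+S-\kappa*X)\,dt .
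$$

The same equation holds for $(\rho,s_*)$ with $f=0$. Using (10) and (15), and letting $M\to\infty$ after $u$, we obtain $\mathbb E_Q|X(0)|^2=v^2\,\mathbb E_Q|z|^2+o(u^2)$. ∎

By Theorem 2(a), Lemma 3 applies to $E=\{A(X(0))>u\}$. Hence $I(u)\sim u^2/(2v)$.

## 5 The GP and GEV Parameters

### 5.1 The GP parameters

We prove that, for each fixed $C_0$ and uniformly for $|r|\le C_0/u$,

$$
I(u+r)\le I(u)+\frac{ru}{v}+o(1).\tag{16}
$$

Exchanging $u$ and $u+r$ gives the reverse inequality, and hence (5). All expectations in this subsection are under $Q=\mathbb P(\cdot\mid A(X(0))>u)$.

**Step 1: a time change.** Let $\eta=O(u^{-2})$, of either sign. Let $\psi$ be a smooth step of fixed shape from $0$ at $-u$ to $1$ at $-u+1$. Define

$$
\tau(0)=0,\qquad\frac1{\tau'(t)}=1-\eta\psi(t)e^t,\qquad\hat X(t)=\tau'(t)X(\tau(t)).
$$

For $\psi\equiv1$, this combines the scaling symmetry of $x'=B(x)$ with the familiar substitution that removes uniform damping. We have

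$$
\hat X(0)=\frac{X(0)}{1-\eta},\qquad\tau(t)-t=O(\eta),\qquad\tau''+\tau'-\tau'^2=\eta\psi'e^t\tau'^2 .
$$

Since $B(\hat X)=\tau'^2B(X\circ\tau)$, the advection cancels exactly in

$$
\hat S:=\mathcal L\hat X-B(\hat X)-f=\tau'^2\,S\circ\tau+n+g,
$$

where

$$
n=\kappa*\hat X-\tau'^2(\kappa*X)\circ\tau,\qquad g=(\tau'^2-1)f+\eta\psi'e^t\tau'^2\,X\circ\tau .
$$

Let $d\tilde W(t)=\tau'(t)^{-1/2}\,dW^Q(\tau(t))$. This is a Brownian motion for the filtration $\mathcal F_{\tau(t)}$. On $[-u,0]$,

$$
d\hat S+a\hat S\,dt=\sigma\tau'^{5/2}\,d\tilde W+(\sigma\hat\beta+g'+ag)\,dt,
$$

with

$$
\sigma\hat\beta=\sigma\tau'^3\,\beta\circ\tau+(2\tau'\tau''+a\tau'^2-a\tau'^3)\,S\circ\tau+n'+an.\tag{17}
$$

**Step 2: restoring the noise intensity.** The factor $\tau'^{5/2}$ makes the path law singular with respect to that of (3). To remove it, take $V$ with $m=1-\tau'^{5/2}$, for which $\bar m(t)=C|\eta|e^t$. Put

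$$
\tilde X=\hat X+V,\qquad\tilde S=\hat S+\mathcal LV-2B(\hat X,V)-B(V).
$$

This pair is steered, with a control $\tilde\beta$ given by

$$
\sigma(\tilde\beta-\hat\beta)=g'+ag-(2u-a)V'-u^2V+(\partial_t+a)\big[V+\kappa*V-2B(\hat X,V)-B(V)\big].
$$

By (10) and (12), the terms involving $V$ are $O(|\eta|e^tu^{1/2})$ in $L^2(Q)$. The part of $g'+ag$ involving $f$ is $O(|\eta|e^t)$. The remaining part is supported on $[-u,-u+1]$ and is $O(e^{-u})$. Thus

$$
\big(\mathbb E_Q\|\tilde\beta-\hat\beta\|^2\big)^{1/2}=O(u^{-3/2}),\tag{18}
$$

where the controls are restricted to $[-u,0]$.

**Step 3: the change in cost.** Put $y=\tau(t)$. Changing variables in the memory integral gives

$$
n(t)=\int_{-\infty}^y\big[\kappa(t-\tau^{-1}(y'))-\tau'(t)^2\kappa(y-y')\big]X(y')\,dy' .
$$

In particular, $n'$ contains no derivative of $X$. Up to uniform errors $O(u^{-4})$,

$$
\tau'=1+\eta e^y,\qquad\tau''=\eta e^y,\qquad t-\tau^{-1}(y-s)=s-\eta e^y(1-e^{-s})\quad(0\le s\le L+1).
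$$

Taylor expansion of (17) therefore gives

$$
\tau'(t)^{-1/2}\hat\beta(t)=\beta(y)+\eta\,\mathcal K(\beta,S,X)(y)+\text{remainder},\tag{19}
$$

where

$$
\mathcal K(\beta,S,X)(y)=e^y\Big[\tfrac52\beta(y)+\frac1\sigma\Big((2-a)S(y)-2\kappa(0)X(y)+\int_0^Lk(s)X(y-s)\,ds\Big)\Big],
$$

$$
k(s)=-(1-e^{-s})(\kappa''+a\kappa')(s)-3\kappa'(s)-2(1+a)\kappa(s).
$$

The $L^2(dy)$ norm of the remainder is at most $Cu^{-4}$ times the $L^2[-2u,0]$ norm of $(\beta,S,X)$. Since $dt=dy/\tau'$, equations (14), (18) and (19) imply

$$
\mathbb E_Q\|\tilde\beta\|^2=\mathbb E_Q\int_{\tau(-u)}^0|\beta|^2+2\eta\,\mathbb E_Q\int_{\tau(-u)}^0\beta\cdot\mathcal K(\beta,S,X)+O(u^{-1/2}).
$$

By (14), times before $-M$ contribute $O(e^{-M}u^2)$ to the last expectation. The operator $\mathcal K$ has scalar coefficients. Hence, by (15), that expectation equals

$$
\mathbb E_Q|z|^2\,\big\langle\beta_*,\mathcal K(\beta_*,s_*,\rho)\big\rangle+o(u^2).
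$$

To evaluate the bracket, apply Step 1 with $\psi\equiv1$ to the scalar triple $(\beta_*,s_*,\rho)$. This triple solves the controlled equations with no advection, forcing or Brownian term. The transformed path decays exponentially and satisfies $\mathcal L\hat X=\Lambda\hat\beta$. Integration by parts against $p$, using (11), gives

$$
\langle\beta_*,\hat\beta\rangle=\hat X(0)=\frac v{1-\eta}.
$$

Also $\|\hat\beta-\beta_*\|=O(\eta)$, so $\|\hat\beta\|^2=v+2\eta v+O(\eta^2)$. On the other hand, expansion (19) holds for this triple with remainder $O(\eta^2)$. Comparing first-order terms shows that the bracket equals $v$. Since $\mathbb E_Q|z|^2\sim u^2/v^2$,

$$
\tfrac12\mathbb E_Q\|\tilde\beta\|^2=\tfrac12\mathbb E_Q\int_{\tau(-u)}^0|\beta|^2+\frac{\eta u^2}{v}+o(1).\tag{20}
$$

**Step 4: comparison of probabilities.** Before time $-u$, the transformation is a pure time shift. Thus $\tilde\Xi_{-u}=\Xi_{\tau(-u)}$, whose entropy relative to $\pi$ is at most $\operatorname{Ent}_{\tau(-u)}$. Equations (7), (9) and (20) yield

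$$
\operatorname{Ent}(\tilde\Xi_0\mid\pi)\le I(u)+\frac{\eta u^2}{v}+o(1).
$$

Choose $\eta$ so that $u/(1-\eta)=u+r+u^{-2}$. Then $\eta u^2=ru+o(1)$. The observable $A$ is positively homogeneous and 1-Lipschitz, so

$$
A(\tilde X(0))>u+r+u^{-2}-|V(0)| .
$$

By (12) and Chebyshev's inequality, $Q(|V(0)|>u^{-2})=O(u^{-3})$. Apply (8) with $\delta=O(u^{-3})$. Because $I(u+r)=O(u^2)$, we have $\delta I(u+r)\to0$, and (16) follows. This proves Theorem 2(b). ∎

### 5.2 The GEV parameters

Write $A_t=A(X(t))$. We first show that exceedances do not cluster: for some $\delta>0$ and all large $u$,

$$
\sup_{t\ge\Delta}\mathbb P(A_0>u,\ A_{-t}>u)\le\exp\Big(-(1+\delta)\frac{u^2}{2v}\Big).\tag{21}
$$

Otherwise, there are $u\to\infty$ and $t_u\ge\Delta$ such that Lemma 3 applies to $E=\{A_0>u,\ A_{-t_u}>u\}$. The event $\{A_{-t_u}>u\}$ belongs to $\mathcal F_{-\Delta}$ and has $Q$-probability one. Hence $\operatorname{Ent}_{-\Delta}\ge I(u)$. By (9) and (15),

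$$
-\log\mathbb P(E)\ge I(u)+\frac{u^2}{2v^2}\int_{-\Delta}^0\beta_*^2\,dt-o(u^2).
$$

Since $\beta_*>0$ at negative times, this contradicts $-\log\mathbb P(E)\sim u^2/(2v)\sim I(u)$.

Now put $u_n=\mu_n+xv/\mu_n$. Theorem 2(b) gives $\mu_n^2\sim2v\log n$ and $n\,\mathbb P(A>u_n)\to e^{-x}$. By Theorem 3.4.1 of Leadbetter *et al.* (1983), a strongly mixing stationary sequence then satisfies $\mathbb P(M_n\le u_n)\to\exp(-e^{-x})$, provided that

$$
\lim_{k\to\infty}\limsup_{n\to\infty}\ n\sum_{1\le j\le n/k}\mathbb P(A_0>u_n,\ A_{j\Delta}>u_n)=0 .
$$

By (21), lags $j\le(\log n)^2$ contribute at most $(\log n)^2n^{-\delta+o(1)}$. By exponential mixing, the remaining lags contribute at most $e^{-2x}/k+o(1)$. This proves Theorem 2(c). ∎

## 6 Return Periods of Extremes

Take any stationary state of the full model, and let $u_*$ be the upper endpoint of $A$, which is finite by Sec. 4.1. Define the mean return period of level $u$ as $\Delta/\mathbb P(A>u)$.

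**Corollary.** *The following hold for the full and W–L models.*

1. *The total variation distance between their laws of $M_n$ tends to one.*
2. *If the full model has no atom at $u_*$, then $\mathbb P_{\rm WL}(A>u)/\mathbb P_{\rm full}(A>u)\to\infty$ as $u\uparrow u_*$.*
3. *Every level $u\ge u_*$ has infinite return period in the full model and finite return period in the W–L model. Under (P), the latter is $\exp\big((1+o(1))u^2/(2v)\big)$ as $u\to\infty$.*

*Proof.* Theorem 2(a) gives $\mathbb P_{\rm WL}(A>u)>0$ for every $u$. By ergodicity, the W–L maxima tend to infinity almost surely, whereas those of the full model stay at or below $u_*$. This proves the first assertion. In the second, the numerator stays bounded away from zero and the denominator tends to zero. The third follows from Theorem 2(a) and (b). ∎

These are the limiting forms of three numerical observations of HBL: the histograms of block maxima separate, the excess of exceedances grows with the threshold, and the parametrized return periods are too short.

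## 7 Sensitivity to Coupling Strength

**Proposition.** *Condition (P) holds in each of the following cases:*

1. *$\kappa=0$;*
2. *$a>1$, and $\sup|\kappa|$ is sufficiently small given $a$ and $L$;*
3. *$a\ge10$ and $|\kappa(s)|\le\frac a3e^{-as}$ for all $s\ge0$.*

In terms of the model parameters, the third case reads

$$
c\alpha\ge10,\qquad\epsilon^2\sup_{s\ge0}|H(s)|e^{\alpha s}\le\frac{c\alpha}{3}.
$$

Thus, for any given $H$, condition (P) holds for small $\epsilon$ when $c\alpha>1$. It also holds for any fixed $\epsilon$ when $c$ is large.

*Proof.* If $\kappa=0$, then $G=e^{-t}$ and $\rho'+\rho=\mathbb E\,S_1(t)Z(0)>0$. Hence $\rho\ge vG$, and (P) follows.

For the other cases, suppose that $q\in(0,a)$ satisfies

$$
q=1+\int\kappa(s)e^{qs}\,ds,\qquad\theta:=\int s|\kappa(s)|e^{qs}\,ds<\tfrac12 .
$$

As in the small-delay argument of Driver *et al.* (1973), the function $\Gamma(t)=e^{qt}G(t)$ solves

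$$
\Gamma(t)=1+\int_0^L\kappa(s)e^{qs}\int_{t-s}^t\Gamma(y)\,dy\,ds\qquad(t\ge0).
$$

It follows that $(1-2\theta)/(1-\theta)\le\Gamma\le1/(1-\theta)$.

Since $R>0$, the covariance $\rho$ lies between the squares of these two bounds times the covariance obtained with $G=e^{-qt}$. For $t\ge0$, that covariance is

$$
R(0)\,\frac{ae^{-qt}-qe^{-at}}{q(a^2-q^2)} .
$$

Therefore $G/\rho$ is bounded, and (P) holds as soon as

$$
\kappa(s)e^{as}<(1-\theta)(1-2\theta)\,\frac{q(a^2-q^2)}{a}\qquad\text{for all }s\ge0.\tag{22}
$$

In case 2, the intermediate value theorem supplies a root $q$ near $1$. Then $\theta$ is small, and the right side of (22) is close to $(a^2-1)/a>0$.

In case 3, $|\int\kappa e^{qs}|\le a/(3(a-q))<0.4$ for $q\in[0.6,1.4]$, so there is a root in this interval. Moreover $\theta\le a/(3(a-q)^2)<0.05$. The right side of (22) then exceeds $a/2$. ∎

**Higher-order autoregressions.** The exclusion of $\xi\ne0$ also holds when $S$ is a nondegenerate stationary Gaussian autoregression of any order, held constant over time steps. Consider any adapted solution that is stationary along the steps, and the maximum of $A$ over one step. Lemma 1 gives a Gaussian upper bound on its tail.

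For every $\lambda$, there is positive probability that the state lies in a fixed bounded set and the next noise value lies within distance one of $\lambda^2\ell$. On this event, as $\lambda\to\infty$, the path $X(t/\lambda)/\lambda$ converges on $[0,1]$ to the solution of $x'=B(x)+\ell$, $x(0)=0$. That solution is $t\ell$. The maximum thus has no finite endpoint, and only $\xi=0$ is possible.

## 8 Summary and Conclusions

The three models compared by HBL have different kinds of extreme value behaviour.

- The observables of the full model are bounded.
- The Wilks model blows up almost surely whenever the quartic term and the noise are present. This includes the fits at $h=0.5$ and $h=1$, and not only the case $h=2$, where HBL noticed an instability. Shape parameters estimated from its runs describe a transient regime, which may be extremely long.
- Under (P), the W–L model has exponential threshold excesses and Gumbel block maxima. Its shape parameter is zero, in contrast to the negative value predicted for the full model.

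The constant $v$ in (4) depends only on the damping, the noise and the memory. Changing the forcing or removing the advection can transform the bulk of the statistics, yet it leaves every entry of the table in Sec. 3.2 unchanged. To leading order, the far tail of the W–L model describes the parametrization and carries no information about the resolved nonlinear dynamics.

The results have three limitations. First, the exact laws are proved for first-order autoregressive noise under (P). We have not checked (P) for the numerically estimated kernel at $h=1$; without it, we exclude $\xi\neq0$ but do not prove that a limit exists. Second, the theorems are asymptotic and do not say that the block sizes used by HBL lie in the limiting regime. Third, we do not prove the dimension formula for the shape parameter of the full model, and none of our arguments relies on it.
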